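\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,times,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Err}{Err}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
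\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sM}{\mathsf M}

\title[Implicit bias of SGD in wide networks]{The noise of stochastic gradient descent selects the globally flattest interpolant in wide two-layer networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The implicit bias of stochastic gradient descent (SGD) is determined for wide two-layer networks with homogeneous analytic neurons. If the labels carry noise and the step sizes are small but not square summable, then with high probability the training error tends to zero and the sharpness tends to its \emph{global} minimum over all interpolating networks. This holds for any number of samples, almost every attainable label vector, all large finite or infinite widths, and every omnidirectional initialization whose gradient flow is bounded. The same is proved for the conservative SPDE that describes the fluctuating mean-field limit. Without label noise, or with small Robbins--Monro steps, training ends next to the limit of the gradient flow instead.

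As an application, the noise is shown to decide whether a nonlinear network generalizes. In dimension $d$ and from the same large initialization, noisy training learns a teacher neuron from $N\gg d$ samples, whereas noiseless training fails for all $N\ll d^3$.
\end{abstract}

\tableofcontents

\section{Introduction}

A network with far more parameters than training samples can fit its data in many ways, and many of these fits predict poorly. The training algorithm decides which one is returned. A long-standing conjecture holds that the noise of stochastic gradient descent (SGD) makes this decision in favour of networks that generalize.

For two-layer networks, the classical scaling limit is the mean-field gradient flow \cite{CB18,MMN18,RVE22,SS20}. Being deterministic, it cannot show any effect of the noise. Gess, Gvalani and Konarovskyi \cite{GGK22} therefore derived a conservative SPDE, the \emph{stochastic mean-field equation}, which keeps the noise at infinite width. They proposed it as a model in which the conjecture could be decided. Their limit theorems concern bounded time intervals, on which the noise is a small Gaussian correction. The selection of a minimizer takes place on much longer time scales, and its analysis requires global control of a non-convex dynamics.

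This paper carries out that analysis for homogeneous analytic neurons and small steps, both for SGD itself and for the SPDE. The outcome is governed by the number $\sigma^2\sum_k\alpha_k^2$, where $\sigma^2$ is the variance of the label noise and $\alpha_k$ are the step sizes. When it is infinite, the network forgets its initialization to the extent of solving a convex problem to global optimality. When it is small, the noise has no implicit bias beyond that of the gradient flow.

To state the results, let $\theta_1,\dots,\theta_N$ be inputs and $y\in\R^N$ their labels. A network with weight distribution $\mu\in\mathcal P_2(\R^d)$ computes
\[
f_\mu(\theta)=\int_{\R^d}\Phi(x,\theta)\,\mu(dx).
\]
Width $M$ corresponds to $\mu=\frac1M\sum_i\delta_{x_i}$. We take $\Phi$ positively $2$-homogeneous in $x$, as a ReLU neuron is, and analytic for $x\ne0$. Two examples are
\begin{equation}\label{eq:examples}
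\Phi(x,\theta)=|x|^2\tanh\Big(\frac{x\cdot\theta}{|x|}\Big)
\qquad\text{and}\qquad
\Phi(x,\theta)=c\,|x|\,\phi_\beta\Big(\frac{u\cdot\theta}{|x|}\Big),\quad x=(c,u),
\end{equation}
where $\phi_\beta(s)=\beta\log(1+e^{s/\beta})$. The first is a $\tanh$ neuron with normalized inner weight and trained output weight $|x|^2$. The second tends to the ReLU neuron $c\,(u\cdot\theta)_+$ as $\beta\to0$.

Write $\Phi_j=\Phi(\cdot,\theta_j)$ and $\Phi=(\Phi_1,\dots,\Phi_N)$, and let $r(\mu)=y-\langle\Phi,\mu\rangle$ be the residual. In its $k$-th step, SGD for the square loss moves every weight by
\begin{equation}\label{eq:sgd}
x\mapsto x+\alpha_k\big(r_{j_k}(\mu)+\xi_k\big)\nabla\Phi_{j_k}(x).
\end{equation}
The indices $j_k$ are uniform on $\{1,\dots,N\}$. The label noises $\xi_k$ are identically distributed, bounded and centred, with variance $\sigma^2\ge0$. All these variables are independent. For $\xi_k=\pm\sigma$, this is plain SGD on a data set in which each input occurs twice, with labels $y_j\pm\sigma$. No explicit regularization is used.

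Let $t_k=\frac1N\sum_{i<k}\alpha_i$, and put $a(t)=\alpha_k$ on $[t_k,t_{k+1})$. In this time unit, the stochastic mean-field equation of \cite{GGK22} associated with \eqref{eq:sgd} is, in law,
\begin{equation}\label{eq:spde}
\begin{split}
d\mu_t={}&-\nabla\cdot\big(\mu_t\nabla(r\cdot\Phi)\big)dt+\frac{a}{2}\sum_{i,j}\Sigma_{ij}\,\nabla^2:\big(\mu_t\nabla\Phi_i\otimes\nabla\Phi_j\big)dt\\
&-\sqrt{a}\,\sum_j\nabla\cdot(\mu_t\nabla\Phi_j)\,(\Gamma\,dW)_j .
\end{split}
\end{equation}
Here $r=r(\mu_t)$, $W$ is a Brownian motion in $\R^{2N}$, and
\[
\Gamma=\big(\sigma I,\ \diag(r)-\tfrac1Nr\mathbf 1^\top\big),\qquad
\Sigma=\Gamma\Gamma^\top=\sigma^2I+\diag(r)^2-\tfrac1Nrr^\top .
\]
The choice $a=0$ gives the \emph{gradient flow}. The \emph{sharpness} of a network and its optimal value are
\begin{equation}\label{eq:R}
\cR(\mu)=\langle R,\mu\rangle,\qquad R=\frac14\sum_{j=1}^N|\nabla\Phi_j|^2,\qquad
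\cR_*=\min\{\cR(\mu):r(\mu)=0\}.
\end{equation}
At an interpolating network of width $M$, the trace of the Hessian of the loss $\frac1{2N}|r|^2$ equals $4\cR/(NM)$. The minimum in \eqref{eq:R} runs over networks of all widths, so $\cR_*$ is the value of a weighted minimum variation norm problem.

\begin{theorem}[See Theorem~\ref{thm:selection} and Corollary~\ref{cor:poly}]\label{thm:intro1}
Let the neurons satisfy Assumption~\ref{ass:neurons}. For Lebesgue almost every attainable $y$ the following holds. Let $\mu_0$ charge every open cone, and let the gradient flow from $\mu_0$ have bounded second moments. Draw $M$ initial weights from $\mu_0$, and train by \eqref{eq:sgd} or \eqref{eq:spde} with $\alpha_k=\alpha(k+1)^{-\gamma}$, $\frac25<\gamma\le1$. For every $\eps>0$, all small $\alpha$ and all large $M\le\infty$, with probability at least $1-\eps$, we have $r(\mu_t)\to0$ and:
\begin{enumerate}[(i)]
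\item if $\sigma>0$ and $\gamma\le\frac12$, then $\cR(\mu_t)\to\cR_*$ as $t\to\infty$;
\item if $\sigma=0$ or $\gamma>\frac12$, then the network ends within $\eps$ of the limit of the gradient flow.
\end{enumerate}
\end{theorem}

Statement (i) is exact. It concerns one run of the algorithm at fixed finite width, and no limit in $\alpha$ or $M$ is taken. The limit in (ii) is not a minimizer of \eqref{eq:R}, except in the degenerate case in which $R$ is a linear combination of the $\Phi_j$. For both neurons in \eqref{eq:examples}, the boundedness hypothesis holds for every centred isotropic Gaussian $\mu_0$ of large variance; see Proposition~\ref{prop:bounded}.

The two cases are the ends of one curve, which is traversed in the slow time
\begin{equation}\label{eq:tau}
\tau(t)=\sigma^2\int_0^ta(s)\,ds,\qquad\text{so that}\qquad\tau(t_k)=\frac{\sigma^2}{N}\sum_{i<k}\alpha_i^2 .
\end{equation}

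\begin{theorem}[See Theorems~\ref{thm:flows} and~\ref{thm:slow}]
Under the same hypotheses, let $\sum_k\alpha_k^{5/2}$ be small and $M$ large. Training first follows the gradient flow to an interpolating network. In the time \eqref{eq:tau} it then follows the Wasserstein gradient flow of $\cR$ constrained to $\{r=0\}$. Along this constrained flow, $\cR$ decreases to $\cR_*$.
\end{theorem}

The selected networks generalize, and the network selected without noise need not.

\begin{theorem}[See Theorem~\ref{thm:gen} and Corollary~\ref{cor:gen}]
Consider the $\tanh$ neuron in \eqref{eq:examples}, standard Gaussian inputs in $\R^d$, and a large Gaussian initialization. Let the labels be almost any small perturbation of the outputs of a random teacher neuron. If $d\ll N\ll d^3$, then with high probability the final test error is $O(\sqrt{d/N})$ in case (i) of Theorem~\ref{thm:intro1}, and is bounded below by a universal constant in case (ii).
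\end{theorem}

The proof has three ingredients. First, Sard's theorem, applied to \emph{pairs} of critical points, shows that for almost every $y$ the sharpness of a critical interpolant determines its Lagrange multiplier. Since the sharpness is monotone along the constrained flow, the multipliers converge, and homogeneity then forces their limit to be dual feasible. Second, an explicit corrector gives an averaging estimate that is uniform in the width and valid on the infinite time interval. Third, $\cR_*$ is an isolated critical value. This turns near-optimality at one time into exact convergence.

The results have limits. They do not cover the ReLU itself or non-homogeneous neurons. They exclude a null set of labels, which can be avoided by adding an arbitrarily small random offset to $y$ once. We do not prove that the gradient flow is bounded for every initialization, and the required width and training time are not quantified.

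\subsection{Overview of the literature}

The regularizer $\cR$ was identified by Blanc, Gupta, Valiant and Valiant \cite{BGVV20}. Damian, Ma and Lee \cite{DML21} proved that label noise SGD reaches approximate stationary points of the regularized loss. Building on Katzenberger \cite{Kat91}, Li, Wang and Arora \cite{LWA22} showed that at fixed width, as a constant step size tends to zero, the dynamics converges on bounded slow-time intervals to the Riemannian gradient flow of the sharpness; see also \cite{SSP24}. Our constrained flow is the mean-field form of theirs. Our corrector is a perturbed test function in the sense of Kushner \cite{Kus84}, and it plays the role of the second-order expansion of their limit map. Equal noise variances are essential for this picture \cite{XBCZ26}.

Whether label noise SGD reaches a \emph{global} minimizer of the sharpness is singled out as a central open question by Gatmiry, Li, Reddi and Jegelka \cite{GLRJ24}. They answer it for fixed output weights, activations with $\phi',\phi'''>0$, and linearly independent inputs, so that $N$ is at most the input dimension. In that setting every stationary point is optimal. The other global results known to us concern networks that are linear in the input: diagonal networks \cite{HWLM21,LWA22,PRF22}, two-layer linear networks \cite{ZZW26} and matrix sensing \cite{MS26}. To our knowledge, Theorem~\ref{thm:intro1} is the first global result for nonlinear networks with an arbitrary number of samples. Whether flattest interpolants generalize depends on the architecture and the data \cite{WLM23,VTM26}.

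The escape argument in Lemma~\ref{lem:escape} is due to Chizat and Bach \cite{CB18}; see also \cite{Woj20,PPP26}. Their global optimality theorems, including the implicit bias theorem in \cite{CB20}, assume that the flow or its dual variables converge. Here the convergence of the multipliers is proved. The use of Sard's theorem for generic optimality conditions goes back at least to Spingarn and Rockafellar \cite{SR79}. Proposition~\ref{prop:bounded}(ii) is the lazy training argument of \cite{COB19}. Section~\ref{sec:gen} uses the Rademacher bound of \cite{Bach17} and a dimension lower bound in the spirit of \cite{KMS20}.

\subsection{Outline of the paper}

Section~\ref{sec:det} treats the gradient flow and the constrained flow. Section~\ref{sec:limit} proves the limit theorems for SGD and for the stochastic mean-field equation. Section~\ref{sec:gen} contains the application to generalization.

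\subsection{Basic notation}

Throughout, $d\ge2$ and $\Sp$ is the unit sphere of $\R^d$. Let $\cH$ be the space of positively $2$-homogeneous functions on $\R^d$ that are smooth outside the origin. We identify $\cH$ with $C^\infty(\Sp)$. The symbol $\nabla$ denotes the gradient in $\R^d$, and $\nabla_\Sp$ its tangential part. For $h,\psi\in\cH$, the field $\nabla h$ is Lipschitz, $\nabla h\cdot\nabla\psi\in\cH$, and Euler's identity $x\cdot\nabla h=2h$ holds.

Let $\cM$ be the set of finite nonnegative measures on $\Sp$, and let $\|\cdot\|$ be the norm dual to $C^1(\Sp)$. It induces weak convergence on $\cM$, and closed sets of bounded mass are compact. The \emph{angular measure} $\nu\in\cM$ of $\mu\in\mathcal P_2(\R^d)$ is defined by $\langle\psi,\nu\rangle=\langle\psi,\mu\rangle$ for $\psi\in\cH$. Its mass is the second moment of $\mu$. Since $f_\mu$, $r$ and $\cR$ depend only on $\nu$, we regard them as functions on $\cM$. The cone of attainable labels is $\cC=\{\langle\Phi,\nu\rangle:\nu\in\cM\}$, and $\nu$ is an \emph{interpolant} if $r(\nu)=0$. Constants $C$ may change from line to line. They never depend on the width or on the step sizes.

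\section{Global convergence of the limiting dynamics}\label{sec:det}

In this section we study the two deterministic flows that training follows.

\begin{assumption}\label{ass:neurons}
The functions $\Phi_1,\dots,\Phi_N\in\cH$ are real-analytic outside the origin and linearly independent, and $R>0$ on $\Sp$.
\end{assumption}

For the $\tanh$ neuron, this is checked in Section~\ref{sec:gen}. For the second neuron in \eqref{eq:examples}, $R>0$ follows from $\phi_\beta>0$. If the inputs are nonzero and pairwise non-parallel, the ReLU features have distinct kinks and are linearly independent, hence so are the $\Phi_j$ for small $\beta$.

Under Assumption~\ref{ass:neurons}, which is in force from now on, the sublevel sets of $\cR$ are compact. Define
\[
K(\nu)=\big(\langle\nabla\Phi_i\cdot\nabla\Phi_j,\nu\rangle\big)_{i,j},\qquad
b(\nu)=\big(\langle\nabla\Phi_i\cdot\nabla R,\nu\rangle\big)_i,\qquad p=K^{-1}b,
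\]
where $p$ is defined on the open set $\{K>0\}$. Both flows have the form
\begin{equation}\label{eq:transport}
\langle\psi,\nu_t\rangle=\langle\psi,\nu_0\rangle+\int_0^t\langle\nabla h_s\cdot\nabla\psi,\nu_s\rangle\,ds,\qquad\psi\in\cH,
\end{equation}
with $h_s$ in the finite-dimensional normed space $\cE=\operatorname{span}\{\Phi_1,\dots,\Phi_N,R\}$.

\begin{definition}
The \emph{gradient flow} $\hat\nu$ is the solution of \eqref{eq:transport} with $h_s=r(\nu_s)\cdot\Phi$. The \emph{constrained flow} $\bar\nu$ is the solution with $h_s=p(\nu_s)\cdot\Phi-R$.
\end{definition}

Testing with $\Phi$ and $R$ gives $\dot r=-Kr$ along the gradient flow. Along the constrained flow it gives
\begin{equation}\label{eq:diss}
\dot r=0,\qquad\dot\cR=-\cD,\qquad\text{where}\quad
\cD=\langle|\nabla R|^2,\nu\rangle-p\cdot b=\big\langle|\nabla(p\cdot\Phi-R)|^2,\nu\big\rangle .
\end{equation}

\begin{assumption}\label{ass:init}
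We have $y\in\cC\setminus\cN$, where $\cN$ is the null set of Proposition~\ref{prop:generic}. The measure $\hat\nu_0$ has full support, and $\sup_t\hat\nu_t(\Sp)<\infty$.
\end{assumption}

\begin{theorem}[Global convergence]\label{thm:flows}
Let Assumptions~\ref{ass:neurons} and~\ref{ass:init} hold.
\begin{enumerate}[(i)]
\item The gradient flow converges to an interpolant $\hat\nu_\infty$ of full support.
\item The constrained flow $\bar\nu_\tau$ started from $\hat\nu_\infty$ exists for all $\tau\ge0$, and $\cR(\bar\nu_\tau)\downarrow\cR_*$. Moreover, $p(\bar\nu_\tau)\to p_*$, where $p_*\cdot\Phi\le R$ and $p_*\cdot y=\cR_*$.
\item If $R$ is not a linear combination of the $\Phi_j$, then $\cR(\bar\nu_\tau)>\cR_*$ for every $\tau\in[0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proposition}[Boundedness]\label{prop:bounded}
The gradient flow has bounded mass in each of the following cases.
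\begin{enumerate}[(i)]
\item Some linear combination of the $\Phi_j$ is positive on $\Sp$.
\item $\hat\nu_0=m\varrho$, where $\varrho$ has full support, $\langle\Phi,\varrho\rangle=0$ and $m\ge m_0$. In this case also
\begin{equation}\label{eq:lazy}
\int_0^\infty|r(\hat\nu_t)|\,dt\le\frac Cm,\qquad\sup_t\|\hat\nu_t-\hat\nu_0\|\le C,
\end{equation}
where $m_0$ and $C$ depend only on $\Phi$, $\varrho$ and a bound for $|y|$.
\end{enumerate}
\end{proposition}

\subsection{Transport of angular measures}

\begin{lemma}\label{lem:transport}
Let $t\mapsto h_t\in\cE$ be continuous, and let $X_{s,t}$ be the flow of $\dot x=\nabla h_t(x)$. The unique continuous solution of \eqref{eq:transport} is given by $\langle\psi,\nu_t\rangle=\langle\psi\circ X_{0,t},\nu_0\rangle$. If $\nu_0$ has full support, so does $\nu_t$. If in addition $\int_0^\infty\|h_t\|dt<\infty$, then $\nu_t$ converges to a measure of full support.

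The gradient flow exists globally and is unique. The constrained flow exists and is unique until it leaves every compact subset of $\{K>0\}$.
\end{lemma}

\begin{proof}
The maps $X_{s,t}$ are $1$-homogeneous bijections, smooth outside the origin. They and their inverses have Lipschitz constants at most $\exp(C\int_s^t\|h_u\|du)$. The stated formula gives a solution. It is the only one, because $s\mapsto\langle\psi\circ X_{s,t},\nu_s\rangle$ is constant for any solution. If $\|h_t\|$ is integrable, $X_{0,t}$ converges locally uniformly to a bi-Lipschitz bijection. This proves the claims on supports.

By Gronwall's lemma, two bounded coefficient paths $h,h'$ give solutions with $\|\nu_t-\nu_t'\|\le C\int_0^t\|h_s-h_s'\|ds$ on bounded intervals. As $r$ and $p$ are locally Lipschitz, Banach's fixed point theorem yields local existence and uniqueness for both flows. Along the gradient flow $|r|$ does not increase, so the mass grows at most exponentially.
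\end{proof}

\begin{lemma}[Stability]\label{lem:stab}
Let $\tilde\nu$ solve one of the two flows on $[0,T]$, and let $\cK$ be a compact set on which the coefficient of this flow is defined. For every $\eps>0$ there are $\lambda>0$ and $\psi_1,\dots,\psi_n\in\cH$ with the following property. Let $T'\le T$, and let $\nu:[0,T']\to\cK$ be measurable with $\|\nu_0-\tilde\nu_0\|\le\lambda$. If $\nu$ satisfies the equation of the flow for $\psi_1,\dots,\psi_n$ and all $t\le T'$ up to an error $\lambda$, then $\sup_{t\le T'}\|\nu_t-\tilde\nu_t\|\le\eps$.
\end{lemma}

\begin{proof}
Let $(\psi_l)\subset\cH$ be dense in $C^1(\Sp)$. If the claim fails, there are counterexamples $\nu^n$ on $[0,T_n]$ for $\lambda=1/n$ and $\psi_1,\dots,\psi_n$. Extend them constantly after $T_n$, and assume that $T_n\to T'$. For fixed $l$ and $n\ge l$, the function $\langle\psi_l,\nu^n_t\rangle$ is within $1/n$ of a function whose Lipschitz constant is bounded independently of $n$. By the Arzel\`a--Ascoli theorem and the compactness of $\cK$, a subsequence of $\nu^n$ converges uniformly to a continuous path. On $[0,T']$ this path solves the flow from $\tilde\nu_0$, so it equals $\tilde\nu$. Hence $\sup_{t\le T_n}\|\nu_t^n-\tilde\nu_t\|\to0$ along the subsequence, a contradiction.
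\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Since $|r|$ does not increase, $\langle\Phi,\hat\nu_t\rangle$ is bounded. This gives (i).

For (ii), $q\cdot K(\varrho)q=0$ implies $\nabla(q\cdot\Phi)=0$ on $\Sp$, hence $q\cdot\Phi=0$ and $q=0$. So $K(\varrho)\ge2\kappa I$ for some $\kappa>0$. Put $\ell(t)=\int_0^t|r|\,ds$. While $\ell\le1$, the mass is at most $Cm$, and \eqref{eq:transport} gives $\|\hat\nu_t-\hat\nu_0\|\le Cm\ell(t)$. Thus there is $\ell_0\in(0,1]$, independent of $m$, such that $K(\hat\nu_t)\ge\kappa mI$ while $\ell\le\ell_0$. During this time $|r|\le|y|e^{-\kappa mt}$, and so $\ell\le|y|/(\kappa m)$. If $m>|y|/(\kappa\ell_0)$, the level $\ell_0$ is never reached, and \eqref{eq:lazy} follows.
\end{proof}

\subsection{Critical points for generic labels}

Call an interpolant $\nu$ \emph{critical}, with multiplier $q\in\R^N$, if $\nabla(q\cdot\Phi-R)=0$ on $\supp\nu$. Its sharpness $\cR(\nu)$ is then a \emph{critical value}. If $K(\nu)>0$, an interpolant is critical exactly when $\cD(\nu)=0$, and its multiplier is $p(\nu)$. Call $\nu\in\cM$ \emph{stationary} if $r(\nu)\cdot K(\nu)r(\nu)=0$.

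\begin{proposition}\label{prop:generic}
There is a Lebesgue null set $\cN\subset\R^N$, depending only on $\Phi$, such that the following holds for $y\notin\cN$.
\begin{enumerate}[(a)]
\item $K(\nu)>0$ for every interpolant $\nu$.
\item Critical interpolants with the same sharpness have the same multiplier.
\item Stationary measures with the same $|r|$ have the same residual $r$.
\item Every bounded interval contains only finitely many critical values.
\end{enumerate}
\end{proposition}

Parts (b) and (c) rest on the next observation.

\begin{lemma}\label{lem:envelope}
Let $\cZ$ be a smooth manifold and $H:\cZ\times\R^N\to\R$ a smooth function. For almost every $y$, any two critical points $z,z'$ of $H(\cdot,y)$ with $H(z,y)=H(z',y)$ satisfy $\nabla_yH(z,y)=\nabla_yH(z',y)$.
\end{lemma}

\begin{proof}
Let $G(z,z',y)=H(z,y)-H(z',y)$. The set $Y=\{G=0,\ \nabla_yG\ne0\}$ is a smooth hypersurface of $\cZ\times\cZ\times\R^N$. Suppose $(z,z',y)\in Y$, where both $z$ and $z'$ are critical. Then $dG=\nabla_yG\cdot dy$ at this point. Hence the projection $Y\to\R^N$ maps the tangent space of $Y$ into the hyperplane $(\nabla_yG)^\perp$, and $y$ is a critical value of this projection. By Sard's theorem such $y$ form a null set.
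\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Let $\cZ=(\R\times\Sp)^{N+2}$. For $z=(s_i,\omega_i)_i\in\cZ$ and $h\in\cE$, put $\check h(z)=\sum_is_i^2h(\omega_i)$. This is an analytic function on $\cZ$. Let $\nu\in\cM$. By Carath\'eodory's theorem, applied to $(\Phi,R)(\supp\nu)\subset\R^{N+1}$, there is $z=z(\nu)$ such that $\check h(z)=\langle h,\nu\rangle$ for all $h\in\cE$, and $\omega_i\in\supp\nu$ whenever $s_i\ne0$. If $\nabla h=0$ on $\supp\nu$, then also $h=0$ there by Euler's identity. Therefore
\begin{equation}\label{eq:crit}
h\in\cE,\quad\nabla h=0\text{ on }\supp\nu\qquad\Longrightarrow\qquad d\check h(z(\nu))=0 .
\end{equation}

(a) Suppose that $\nu$ is an interpolant and $K(\nu)q=0$ with $q\neq0$. Then \eqref{eq:crit} applies to $h=q\cdot\Phi$. So $y=\check\Phi(z(\nu))$ is a critical value of $\check\Phi:\cZ\to\R^N$. By Sard's theorem such $y$ form a null set.

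(b) Consider $H(z,q,y)=\check R(z)+q\cdot(y-\check\Phi(z))$ on $(\cZ\times\R^N)\times\R^N$. By \eqref{eq:crit}, a critical interpolant $\nu$ with multiplier $q$ gives a critical point $(z(\nu),q)$ of $H(\cdot,\cdot,y)$. There $H=\cR(\nu)$ and $\nabla_yH=q$. Apply Lemma~\ref{lem:envelope}.

(c) If $\nu$ is stationary, then \eqref{eq:crit} applies to $h=r(\nu)\cdot\Phi$. So $z(\nu)$ is a critical point of $\frac12|y-\check\Phi(z)|^2$, whose $y$-gradient there is $r(\nu)$. Apply Lemma~\ref{lem:envelope} again. Let $\cN$ be the union of the three null sets.

(d) By (a), $p$ is bounded on the compact set $\{r=0,\ \cR\le B\}$. Since $\sum_is_i^2=\check R(z)/\bar R$ for some $\bar R\in[\min_\Sp R,\max_\Sp R]$, the points $(z(\nu),p(\nu))$ with $\nu$ in this set lie in a compact subset of $\cZ\times\R^N$. The function $H(\cdot,\cdot,y)$ from (b) is analytic. Near each critical point $w_0$, it satisfies \L ojasiewicz's inequality $|H-H(w_0)|^\vartheta\le C|dH|$ for some $\vartheta\in(0,1)$ \cite{Loj63}. Thus $H$ is locally constant on its critical set, and it has finitely many critical values on a compact set.
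\end{proof}

\subsection{Convergence to global minimizers}

The next lemma is the escape argument of \cite{CB18}, in the form needed here.

\begin{lemma}\label{lem:escape}
Let $\nu_t$ solve \eqref{eq:transport} on $[0,\infty)$, with $\nu_0$ of full support and $\sup_t\nu_t(\Sp)<\infty$. If $h_t\to h_\infty$ in $\cE$, then $h_\infty\le0$.
\end{lemma}

\begin{proof}
Suppose not. By Sard's theorem we can choose a regular value $c\in(0,\max_\Sp h_\infty)$ of $h_\infty|_\Sp$. Let $U=\{\omega\in\Sp:h_\infty(\omega)>c\}$. Along $\dot x=\nabla h_t(x)$, the direction $\omega=x/|x|$ and the radius obey
\[
\dot\omega=\nabla_\Sp h_t(\omega),\qquad\frac d{dt}|x|^2=4h_t(\omega)|x|^2 .
\]
For all $t$ beyond some $t_0$, we have $\nabla_\Sp h_t\cdot\nabla_\Sp h_\infty>0$ on $\{h_\infty=c\}\cap\Sp$, and $h_t\ge c/2$ on $U$. So $U$ is forward invariant after $t_0$, and $\nu_t(\Sp)\ge e^{2c(t-t_0)}\nu_{t_0}(U)$. By Lemma~\ref{lem:transport}, $\nu_{t_0}(U)>0$. This contradicts the bound on the mass.
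\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flows}]
(i) Along the gradient flow, $|r|$ decreases to a limit and $r\cdot Kr$ is integrable in time. As the mass is bounded, $r\cdot Kr$ has a bounded time derivative, so it tends to $0$. Hence all limit points of $\hat\nu_t$ are stationary and have the same $|r|$. By Proposition~\ref{prop:generic}(c), $r(\hat\nu_t)$ converges to some $r_\infty$.

Lemma~\ref{lem:escape} gives $r_\infty\cdot\Phi\le0$, and thus $r_\infty\cdot y\le0$ because $y\in\cC$. At a limit point $\nu$, Euler's identity gives $\langle r_\infty\cdot\Phi,\nu\rangle=0$. Therefore $|r_\infty|^2=r_\infty\cdot y\le0$, that is, $r_\infty=0$. By Proposition~\ref{prop:generic}(a) and compactness, $K(\hat\nu_t)$ is uniformly positive for large $t$. So $r$ decays exponentially, and Lemma~\ref{lem:transport} gives (i).

(ii) By \eqref{eq:diss}, the constrained flow stays in the compact set $\{r=0,\ \cR\le\cR(\hat\nu_\infty)\}$, on which $K>0$. It is therefore global, and $\cR(\bar\nu_\tau)$ decreases to a limit $\cR_\infty$. The function $\cD(\bar\nu_\tau)$ is integrable and has a bounded derivative, so it tends to $0$. Thus every limit point of $\bar\nu_\tau$ is a critical interpolant with sharpness $\cR_\infty$. By Proposition~\ref{prop:generic}(b), they all have the same multiplier $p_*$. Hence $p(\bar\nu_\tau)\to p_*$, and Lemma~\ref{lem:escape} gives $p_*\cdot\Phi\le R$.

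At a limit point, Euler's identity gives $\cR_\infty=p_*\cdot y$. Every interpolant $\nu$ now satisfies
\begin{equation}\label{eq:dual}
\cR(\nu)-\cR_\infty=\langle R-p_*\cdot\Phi,\nu\rangle\ge0 .
\end{equation}
So $\cR_\infty=\cR_*$.

(iii) The function $R-p_*\cdot\Phi$ is nonnegative and not identically zero, and $\bar\nu_\tau$ has full support. So \eqref{eq:dual} is strict for $\nu=\bar\nu_\tau$.
\end{proof}

\section{Limit theorems for SGD and the stochastic mean-field equation}\label{sec:limit}

In this section we transfer Theorem~\ref{thm:flows} to the stochastic dynamics. Throughout, the step sizes are deterministic, with $\alpha_k\in(0,1]$ and $\sum_k\alpha_k=\infty$. Put
\[
\Lambda=\sum_k\alpha_k^{5/2},\qquad\text{so that}\qquad\int_0^\infty a^{3/2}dt=\frac\Lambda N,\qquad\sup a\le\Lambda^{2/5}.
\]

\begin{definition}
A \emph{training process} is the angular measure $\nu_t$ of either of the following processes, started from any $\mu_0\in\mathcal P_2(\R^d)$, atomic or not.
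\begin{enumerate}[(i)]
\item SGD. The measure $\mu_{t_{k+1}}$ is the image of $\mu_{t_k}$ under \eqref{eq:sgd}, and $\mu_t=\mu_{t_k}$ on $[t_k,t_{k+1})$. Here we set $\T=\{t_k:k\ge0\}$.
\item The superposition solution of \eqref{eq:spde}. That is, $\mu_t$ is the image of $\mu_0$ under $X_t$, where $X_0=\mathrm{id}$ and
\begin{equation}\label{eq:lagr}
dX_t=\sum_j\nabla\Phi_j(X_t)\big(r(\mu_t)\,dt+\sqrt{a(t)}\,\Gamma\,dW_t\big)_j .
\end{equation}
Here we set $\T=[0,\infty)$.
\end{enumerate}
\end{definition}

Equation \eqref{eq:lagr} is an SDE in the Hilbert space $L_2(\mu_0;\R^d)$ whose coefficients are Lipschitz on bounded sets. It thus has a unique solution until the mass of $\nu_t$ explodes. The law of $\xi_k$ is fixed from now on.

\begin{theorem}[Slow limit]\label{thm:slow}
Let Assumptions~\ref{ass:neurons} and~\ref{ass:init} hold. For all $\eps,T>0$ there are $t_*,\delta>0$ such that every training process with $\|\nu_0-\hat\nu_0\|\le\delta$ and $\Lambda\le\delta$ has the following properties with probability at least $1-\eps$.
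\begin{enumerate}[(i)]
\item It exists for all times, $|r(\nu_t)|\le\eps$ for $t\ge t_*$, and $r(\nu_t)\to0$.
\item $\|\nu_t-\bar\nu_{\tau(t)}\|\le\eps$ for all $t\ge t_*$ with $\tau(t)\le T$.
\item $\cR(\nu_t)\le\cR(\nu_{t'})+\eps$ for all $t\ge t'\ge t_*$.
\item $\cR(\nu_t)$ converges. If $\tau(\infty)=\infty$, its limit is a critical value.
\end{enumerate}
\end{theorem}

\begin{theorem}[Selection of the global minimizer]\label{thm:selection}
Let Assumptions~\ref{ass:neurons} and~\ref{ass:init} hold. For every $\eps>0$ there are $t_*,T,\delta>0$ such that every training process with $\|\nu_0-\hat\nu_0\|\le\delta$ and $\Lambda\le\delta$ has the following properties with probability at least $1-\eps$.
\begin{enumerate}[(i)]
\item $|r(\nu_t)|\le\eps$ and $\cR(\nu_t)\le\cR_*+\eps$ for all $t\ge t_*$ with $\tau(t)\ge T$.
\item If $\sigma>0$ and $\sum_k\alpha_k^2=\infty$, then
\[
\lim_{t\to\infty}r(\nu_t)=0\qquad\text{and}\qquad\lim_{t\to\infty}\cR(\nu_t)=\cR_* .
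\]
In particular, every limit point of $\nu_t$ is a minimizer of \eqref{eq:R} and is supported in $\{R=p_*\cdot\Phi\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:poly}
Let Assumptions~\ref{ass:neurons} and~\ref{ass:init} hold, and let $\hat\nu_0$ be the angular measure of $\hat\mu_0\in\mathcal P_2(\R^d)$. Start training from the empirical measure of $M$ independent samples of $\hat\mu_0$, or from $\hat\mu_0$ itself if $M=\infty$. Let $\alpha_k=\alpha(k+1)^{-\gamma}$ with $\frac25<\gamma\le1$. For every $\eps>0$ there are $\bar\alpha>0$ and $M_0<\infty$ such that, for $\alpha\le\bar\alpha$ and $M_0\le M\le\infty$, with probability at least $1-\eps$, we have $r(\nu_t)\to0$ and:
\begin{enumerate}[(i)]
\item $\cR(\nu_t)\to\cR_*$ if $\sigma>0$ and $\gamma\le\frac12$;
\item $\limsup_{t\to\infty}\|\nu_t-\hat\nu_\infty\|\le\eps$ if $\sigma=0$ or $\gamma>\frac12$.
\end{enumerate}
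\end{corollary}

\begin{remark}
No monotonicity of the step sizes is assumed. For $\sigma>0$, Theorem~\ref{thm:selection}(i) therefore covers a small constant step $\alpha$, between step numbers of order $\alpha^{-2}$ and of order $\alpha^{-5/2}$. Analyticity enters only through Proposition~\ref{prop:generic}(d). For smooth neurons, Theorems~\ref{thm:flows}, \ref{thm:slow} and~\ref{thm:selection}(i) remain valid.
\end{remark}

\subsection{Expansion of observables}

An \emph{observable} is a function
\[
F(\nu)=\chi(\langle\psi_1,\nu\rangle,\dots,\langle\psi_n,\nu\rangle),\qquad\psi_l\in\cH,
\]
where $\chi\in C^2(\R^n)$ has locally Lipschitz second derivatives. It is \emph{smooth} if $\chi$ is smooth. Its derivative along the flow of $\nabla h$, for $h\in\cH$, is
\[
D_hF=\sum_l\partial_l\chi\;\langle\nabla h\cdot\nabla\psi_l,\nu\rangle .
\]
Write $D_j=D_{\Phi_j}$, $D=(D_1,\dots,D_N)$ and $D_0=D_R$. These operators obey the Leibniz rule, and
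\begin{equation}\label{eq:Dr}
D_jr_i=-K_{ji},\qquad D_0r=-b .
\end{equation}
Define
\[
\cA_t=r\cdot D+\sigma^2a(t)\Big(\frac12\sum_{j=1}^ND_j^2-D_0\Big),\qquad\cV=p\cdot D-D_0 .
\]
The operator $\cV$ is the derivative along the constrained flow. In particular, $\cV\cR=-\cD$ on $\{K>0\}$.

\begin{lemma}\label{lem:expansion}
Let $F$ be an observable. Let $\zeta$ be the exit time of a training process from an open subset of $\cM$ on which the mass is at most $B$. If $\sup a$ is small enough, depending on $B$, then for $t\in\T$ with $t\le\zeta$,
\begin{equation}\label{eq:expansion}
F(\nu_t)=F(\nu_0)+\int_0^t\big(\cA_sF(\nu_s)+e_s\big)ds+\sM_t ,
\end{equation}
where $(\sM_{t\wedge\zeta})_{t\in\T}$ is a square integrable martingale and
\[
|e_s|\le C(a|r|^2+a^2),\qquad\langle\sM\rangle_t\le C\int_0^t\big(a|DF|^2+a^3\big)ds .
\]
Moreover, the jumps of $\nu_t$ up to time $\zeta$ have norm at most $C\sup a$.
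\end{lemma}

\begin{proof}
Fix $\mu$ with second moment at most $B$. For $w\in\R^N$, let $g(w)$ be the value of $F$ at the image of $\mu$ under $x\mapsto x+\sum_jw_j\nabla\Phi_j(x)$. For small $|w|$ this map moves $x$ by at most $|x|/2$. By homogeneity, the $w$-derivatives of $\psi_l(x+\sum_jw_j\nabla\Phi_j(x))$ up to order three are then bounded by $C|x|^2$. So $g$ has bounded Lipschitz second derivatives near $0$, uniformly in $\mu$. The first-order bound, which needs only $\psi\in C^1(\Sp)$, also gives the claim on the jumps.

Put $h_j=\frac12|\nabla\Phi_j|^2$, so that $\frac12\sum_jh_j=R$. From
\[
\nabla\Phi_j\cdot\nabla(\nabla\Phi_j\cdot\nabla\psi)=\nabla^2\psi[\nabla\Phi_j,\nabla\Phi_j]+\nabla h_j\cdot\nabla\psi
\]
we obtain $\partial_j^2g(0)=D_j^2F-D_{h_j}F$. Hence
\[
\nabla g(0)=DF,\qquad\frac12\Delta g(0)=\frac12\sum_jD_j^2F-D_0F .
\]

A step of SGD corresponds to $w=\alpha_kv$, where $v$ has the single nonzero entry $r_{j_k}+\xi_k$ in position $j_k$. Conditionally on the past, $v$ is bounded, $\e v=r/N$ and $\e\,vv^\top=(\sigma^2I+\diag(r)^2)/N$. By Taylor's formula, the increment of $F$ has conditional mean
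\[
\frac{\alpha_k}N\Big(\cA_{t_k}F+O(\alpha_k|r|^2+\alpha_k^2)\Big)
\]
and conditional second moment $O(\alpha_k^2|DF|^2+\alpha_k^4)$. Since $t_{k+1}-t_k=\alpha_k/N$, this is the assertion.

In \eqref{eq:lagr}, a particle starting away from the origin never reaches it, because $|\nabla\Phi_j(x)|\le C|x|$. Apply It\^o's formula to $\psi_l(X_t(x))$, integrate against $\mu_0(dx)$, and apply It\^o's formula to $\chi$. Then $F(\nu_t)$ has drift $r\cdot DF+\frac a2\Sigma:\nabla^2g(0)$ and martingale part $\int\sqrt a\,DF\cdot\Gamma\,dW$. As $\Sigma=\sigma^2I+O(|r|^2)$, the assertion follows.
\end{proof}

For SGD and $t\notin\T$, formula \eqref{eq:expansion} holds with an additional error of at most $C\sup a$, if $\sM$ is extended as a step function.

\subsection{Averaging near interpolation}

Let $y\in\cC\setminus\cN$ and $B>\cR_*$. By Proposition~\ref{prop:generic}(a) and compactness, there are $\rho\in(0,1]$ and $\kappa>0$ such that $K\ge\kappa I$ on the closure of
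\[
\cU=\{\nu\in\cM:\cR(\nu)<B,\ |r(\nu)|<\rho\}.
\]

\begin{lemma}[Corrector]\label{lem:corrector}
For every smooth observable $F$ there is a smooth observable $\tilde F$ such that $|\tilde F-F|\le C|r|$ on each set of bounded mass and, on $\cU$,
\[
|D\tilde F|\le C|r|,\qquad\big|\cA_t\tilde F-\sigma^2a(t)\,\cV F\big|\le C\big(|r|^3+a(t)|r|\big).
\]
\end{lemma}

\begin{proof}
On $\{K>0\}$, put $u=K^{-1}DF$ and $J_{ji}=D_ju_i$. Let $Q$ be the unique symmetric matrix with
\[
KQ+QK=\tfrac12(J+J^\top).
\]
The entries of $u$ and $Q$ are smooth functions of finitely many moments of $\nu$. Multiply them by a smooth function of $K$ that is supported in the positive definite matrices and equals $1$ near $K(\overline\cU)$. They are then smooth observables. Set
\[
\tilde F=F+r\cdot u+r\cdot Qr .
\]
The matrix $\Omega=J-2KQ$ is antisymmetric near $\overline\cU$, by the choice of $Q$. There, \eqref{eq:Dr} and $Ku=DF$ give
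\begin{equation}\label{eq:DF}
D_j\tilde F=(\Omega r)_j+r\cdot(D_jQ)r .
\end{equation}
Hence $|D\tilde F|\le C|r|$. Since $r\cdot\Omega r=0$, also $r\cdot D\tilde F=O(|r|^3)$. Applying $D_j$ to \eqref{eq:DF} and summing, we get
\[
\sum_jD_j^2\tilde F=-\tr(\Omega K)+O(|r|)=O(|r|),
\]
because $\Omega$ is antisymmetric and $K$ is symmetric. Finally,
\[
D_0\tilde F=D_0F-b\cdot u+O(|r|)=-\cV F+O(|r|).
\]
Insert these three identities into the definition of $\cA_t$.
\end{proof}

\begin{proposition}[Averaging for all times]\label{prop:averaging}
Let $F$ be a smooth observable. Consider a training process with $\nu_0\in\cU$, and let $\zeta$ be its exit time from $\cU$. Put $\eta=|r(\nu_0)|^3+\Lambda$ and
\[
E_t(F)=F(\nu_t)-F(\nu_0)-\int_0^t\cV F(\nu_s)\,d\tau(s),\qquad t\le\zeta .
\]
If $\Lambda$ is small enough, then for all $\lambda\in(0,1]$,
\[
\p\Big(\sup_{t\le\zeta}|r(\nu_t)|>\lambda\ \text{ or }\ \sup_{t\le\zeta}|E_t(F)|>\lambda\Big)\le C\eta\lambda^{-3}.
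\]
Moreover, almost surely on $\{\zeta=\infty\}$, we have $r(\nu_t)\to0$, and $E_t(F)$ converges.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:expansion} to the observable $|r|^3$. Before time $\zeta$, its drift is at most
\[
-3\kappa|r|^3+C(a|r|+a^2)\le-\kappa|r|^3+C_1a^{3/2},
\]
by Young's inequality. Therefore
\[
Y_t=|r(\nu_{t\wedge\zeta})|^3+\kappa\int_0^{t\wedge\zeta}|r|^3ds+C_1\int_t^\infty a^{3/2}ds,\qquad t\in\T,
\]
is a nonnegative supermartingale with $Y_0\le C\eta$. It follows that
\begin{equation}\label{eq:rbounds}
\p\Big(\sup_{t\le\zeta}|r|>\lambda\Big)\le C\eta\lambda^{-3},\qquad
\e\int_0^\zeta\big(|r|^3+a^{3/2}\big)ds\le C\eta .
\end{equation}
Also, $Y_t$ converges almost surely. On $\{\zeta=\infty\}$, the function $|r|^3$ thus converges and is integrable, so $r\to0$.

Next apply Lemma~\ref{lem:expansion} to the corrector $\tilde F$, and recall that $d\tau=\sigma^2a\,ds$. By Lemma~\ref{lem:corrector} and Young's inequality, for $t\in\T$ with $t\le\zeta$,
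\[
E_t(F)=(F-\tilde F)(\nu_t)-(F-\tilde F)(\nu_0)+\int_0^t\tilde e_s\,ds+\sM_t,
\]
where
\[
|\tilde e_s|\le C\big(|r|^3+a^{3/2}\big),\qquad
\langle\sM\rangle_t\le C\int_0^t(a|r|^2+a^3)\,ds\le C\int_0^t\big(|r|^3+a^{3/2}\big)ds .
\]
The first two terms are bounded by $C|r|$. By \eqref{eq:rbounds}, both $\e\int_0^\zeta|\tilde e_s|ds$ and $\e\langle\sM\rangle_\zeta$ are at most $C\eta$. Markov's and Doob's inequalities give the probability bound, and the martingale convergence theorem gives the convergence of $E_t(F)$.

For SGD, $E_t(F)$ varies by at most $C\alpha_k^2$ on $[t_k,t_{k+1})$. This tends to $0$ and is at most $C\eta^{1/3}$, so it affects neither conclusion.
\end{proof}

\subsection{Long-time behaviour}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
\emph{Step 1: the fast phase.} We claim that for fixed $t_*$ and $\lambda\in(0,\frac12]$,
\begin{equation}\label{eq:fast}
\p\Big(\sup_{t\le t_*}\|\nu_t-\hat\nu_t\|\le\lambda\Big)\to1\quad\text{as }\delta\to0,
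\end{equation}
uniformly over the training processes in the statement. Let $B'=\sup_t\hat\nu_t(\Sp)+2$, and let $\zeta'$ be the first time at which the mass is at least $B'$. Apply Lemma~\ref{lem:expansion} to $F=\langle\psi,\cdot\rangle$. Up to time $t_*\wedge\zeta'$, the process satisfies the gradient flow equation for $\psi$, with two error terms. One is bounded by $C(1+t_*)\sup a$, and the other is a martingale with variance at most $Ct_*\sup a$.

By Doob's inequality and Lemma~\ref{lem:stab}, with probability tending to $1$, we have $\|\nu_t-\hat\nu_t\|\le\lambda$ for all $t\le t_*$ with $t<\zeta'$. The mass is then at most $B'-\frac32$ at these times. As the jumps are $O(\sup a)$, this forces $\zeta'>t_*$ and proves \eqref{eq:fast}.

\emph{Step 2: choice of constants.} Define $\cU$ with $B=\cR(\hat\nu_\infty)+2$. Apply Lemma~\ref{lem:stab} to $\bar\nu$ on $[0,T]$, with $\cK=\overline\cU$ and accuracy $\eps/2$. This gives $\lambda$ and $\psi_1,\dots,\psi_n$. We may assume $\lambda<\min\{\rho,\eps/2\}$.

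The unit ball of $C^1(\Sp)$ is totally bounded in $C(\Sp)$. After enlarging the list $(\psi_l)$ and decreasing $\lambda$, we may therefore also assume that
\begin{equation}\label{eq:net}
\nu,\nu'\in\cU,\quad\max_l|\langle\psi_l,\nu-\nu'\rangle|\le\lambda\qquad\Longrightarrow\qquad\|\nu-\nu'\|\le\eps/4 .
\end{equation}

By Proposition~\ref{prop:averaging}, there is $\eta_0>0$ such that $\eta\le\eta_0$ implies, with probability at least $1-\eps/2$,
\begin{equation}\label{eq:good}
|r|\le\lambda,\qquad|E_t(\cR)|\le\lambda,\qquad\max_l|E_t(\langle\psi_l,\cdot\rangle)|\le\lambda\qquad\text{for all }t\le\zeta .
\end{equation}
Choose $\lambda'\le\min\{\lambda,\eps/4\}$ so that $\|\nu-\hat\nu_\infty\|\le\lambda'$ implies $\nu\in\cU$, $\cR(\nu)<B-1$ and $|r(\nu)|^3\le\eta_0/2$. Choose $t_*\ge1$ with $\|\hat\nu_t-\hat\nu_\infty\|\le\lambda'/2$ for $t\ge t_*-1$.

Let $s$ be the last grid time $t_k\le t_*$. By \eqref{eq:fast}, if $\delta\le\eta_0/2$ is small enough, then $\|\nu_s-\hat\nu_\infty\|\le\lambda'$ with probability at least $1-\eps/2$. Restart the process at time $s$, and measure $E_t$ and $\zeta$ from there. With total probability at least $1-\eps$, we then also have \eqref{eq:good}. We work on this event.

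\emph{Step 3: the slow phase.} Since $\cV\cR=-\cD$,
\begin{equation}\label{eq:Rdec}
\cR(\nu_t)=\cR(\nu_s)-\int_s^t\cD(\nu_{t'})\,d\tau(t')+E_t(\cR),\qquad s\le t\le\zeta .
\end{equation}
Thus $\cR(\nu_t)<B$ and $|r(\nu_t)|<\rho$ up to and including the time $\zeta$. This forces $\zeta=\infty$. Now (i) follows from \eqref{eq:good} and Proposition~\ref{prop:averaging}, and (iii) follows from \eqref{eq:good} and \eqref{eq:Rdec}.

If $\sigma>0$, change time to $\tau(t)-\tau(s)$. By \eqref{eq:good}, the time-changed path satisfies the hypotheses of Lemma~\ref{lem:stab}. Hence
\[
\|\nu_t-\bar\nu_{\tau(t)-\tau(s)}\|\le\eps/2\qquad\text{for }t\ge s\text{ with }\tau(t)\le T .
\]
If $\sigma=0$, then $\tau\equiv0$, and the same bound follows from \eqref{eq:net} and $\lambda'\le\eps/4$. The path $\bar\nu$ is Lipschitz, and $\tau(s)\le\sigma^2t_*\delta^{2/5}$. After decreasing $\delta$, we obtain (ii).

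Finally, $E_t(\cR)$ converges and $\cR\ge0$. So \eqref{eq:Rdec} shows that $\int_s^\infty\cD\,d\tau<\infty$ and that $\cR(\nu_t)$ converges. If $\tau(\infty)=\infty$, then $\cD(\nu_t)\to0$ along a sequence of times tending to infinity. Along a subsequence, $\nu_t$ converges in the compact set $\overline\cU$. The limit has $r=0$ and $\cD=0$, so it is a critical interpolant. This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
Choose $T\ge1$ with $\cR(\bar\nu_T)\le\cR_*+\eps/2$, by Theorem~\ref{thm:flows}(ii). Apply Theorem~\ref{thm:slow} with this $T$ and with accuracy $\eps'=\eps/(2+2\|R\|_{C^1(\Sp)})$. Decrease $\delta$ so that $\tau(t_*)\le T$. If $t\ge t_*$ and $\tau(t)\ge T$, there is $t'\in[t_*,t]$ with $\tau(t')=T$. Parts (ii) and (iii) of Theorem~\ref{thm:slow} then give
\[
\cR(\nu_t)\le\cR(\nu_{t'})+\eps'\le\cR(\bar\nu_T)+\eps'\big(\|R\|_{C^1(\Sp)}+1\big)\le\cR_*+\eps .
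\]
This proves (i).

By Proposition~\ref{prop:generic}(d), we may assume from the start that $\eps$ is so small that $(\cR_*,\cR_*+\eps]$ contains no critical value. If $\tau(\infty)=\infty$, then $\cR(\nu_t)$ converges to a critical value by Theorem~\ref{thm:slow}(iv). This value lies in $[\cR_*,\cR_*+\eps]$, so it equals $\cR_*$. The statement on supports follows from \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
By the law of large numbers, $\|\nu_0-\hat\nu_0\|\to0$ almost surely as $M\to\infty$. Since $\gamma>\frac25$, we have $\Lambda\to0$ as $\alpha\to0$. In case (i), $\tau(\infty)=\infty$, and Theorem~\ref{thm:selection}(ii) applies. In case (ii), $\tau(\infty)\to0$ as $\alpha\to0$. The claim then follows from Theorem~\ref{thm:slow}(i) and (ii) and from $\bar\nu_0=\hat\nu_\infty$.
\end{proof}

\section{Implicit bias and generalization}\label{sec:gen}

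In this section we take $\Phi(x,\theta)=|x|^2\tanh(x\cdot\theta/|x|)$, so that
\[
f_\nu(\theta)=\int_\Sp\tanh(\omega\cdot\theta)\,\nu(d\omega).
\]
As $\tanh$ is odd, these are all $\tanh$ networks with unit inner weights and output weights of either sign. The inputs $\theta_j$ are independent standard Gaussian vectors in $\R^d$. Given a teacher $f_*=f_{\nu_*}$, put
\[
y^*=(f_*(\theta_j))_j,\qquad\Err(\nu)=\|f_\nu-f_*\|_{L_2}^2,
\]
where $L_2$ refers to the standard Gaussian measure. By dominated convergence, $\Err$ is continuous on $\cM$. The initialization is the centred Gaussian law with covariance $\frac mdI$. Thus $\hat\nu_0=m\varrho$, where $\varrho$ is the uniform probability measure on $\Sp$, and $f_\varrho=0$.

\begin{theorem}\label{thm:gen}
Almost surely, Assumption~\ref{ass:neurons} holds and $\cC=\R^N$. There are universal constants $C,c>0$ such that the following holds for $72\le d\le N$.
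\begin{enumerate}[(i)]
\item Let $\nu_*(\Sp)\le1$. With probability at least $1-(N+2)e^{-d/16}$, there is $\delta_0\in(0,1]$ such that, whenever $|y-y^*|\le\delta_0$, every minimizer $\nu$ of \eqref{eq:R} satisfies $\Err(\nu)\le C\sqrt{d/N}$.
\item Let $\nu_*=\delta_{\omega_*}$, with $\omega_*$ uniform on $\Sp$ and independent of the inputs. With probability at least $1-8\sqrt{N/d^3}$, there is $m_0$ such that, for $m\ge m_0$ and $|y-y^*|\le1$, the gradient flow is bounded and its limit satisfies $\Err(\hat\nu_\infty)\ge c$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:gen}
Let $\nu_*=\delta_{\omega_*}$ as above. On the intersection of the two events in Theorem~\ref{thm:gen}, let $m\ge m_0$. For almost every $y$ with $|y-y^*|\le\delta_0$, Corollary~\ref{cor:poly} applies, and its conclusions can be supplemented by
\[
\limsup_{t\to\infty}\Err(\nu_t)\le C\sqrt{d/N}\ \text{ in case (i)},\qquad
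\liminf_{t\to\infty}\Err(\nu_t)\ge c/2\ \text{ in case (ii)}.
\]
\end{corollary}

The corollary follows from Theorem~\ref{thm:gen} and the continuity of $\Err$. The probability of the intersection tends to $1$ as $d\to\infty$ with $N=o(d^3)$.

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Write $\phi=\tanh$ and $s_j=\omega\cdot\theta_j$. For $\omega\in\Sp$,
\begin{equation}\label{eq:gradtanh}
|\nabla\Phi_j(\omega)|^2=4\phi(s_j)^2+\phi'(s_j)^2\big(|\theta_j|^2-s_j^2\big).
\end{equation}
This is positive if $\theta_j\neq0$, so $R>0$. On a fixed great circle, $\Phi_j$ has the form $\tanh(\rho_j\cos(z-z_j))$. Almost surely, $\rho_j>0$ and the $z_j$ are distinct modulo $\pi$. As a meromorphic function of $z\in\mathbb C$, the $j$-th function has poles, and they all lie on the lines $\operatorname{Re}z\in z_j+\frac\pi2+\pi\mathbb Z$. So the $\Phi_j$ are linearly independent. Since they are odd, $\cC=\R^N$.

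(i) We use two standard Gaussian tail bounds. The matrix of inputs has norm at most $3\sqrt N$, except with probability $e^{-N/2}$. Each input satisfies $|\theta_j|^2\ge d/2$, except with probability $e^{-d/16}$. Suppose that all these bounds hold. Then $\sum_js_j^2\le9N$ for every $\omega\in\Sp$, and $\sum_j|\theta_j|^2\le9Nd$. In particular, at least $N/2$ indices have $s_j^2\le18$. For these, $|\theta_j|^2-s_j^2\ge d/4$. By \eqref{eq:gradtanh},
\[
c_1Nd\le R\le3Nd\quad\text{on }\Sp,\qquad c_1=\phi'(\sqrt{18})^2/32 .
\]
The value $\cR_*$ is a finite convex function of $y\in\R^N$, hence continuous. At $y^*$ it is at most $\cR(\nu_*)\le3Nd$. So $\cR_*\le4Nd$ for $|y-y^*|\le\delta_0$, if $\delta_0$ is small. Every minimizer then has mass at most $B=4/c_1$.

Let $\epsilon_j$ be independent random signs. By the contraction principle \cite[Theorem~4.12]{LT91},
\[
\e\sup_{\nu(\Sp)\le B}\frac1N\sum_j\epsilon_jf_\nu(\theta_j)
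=B\,\e\sup_{\omega\in\Sp}\frac1N\sum_j\epsilon_j\phi(\omega\cdot\theta_j)
\le B\,\e\Big|\frac1N\sum_j\epsilon_j\theta_j\Big|\le B\sqrt{\frac dN}.
\]
On this class, $|f_\nu-f_*|\le B+1$. Symmetrization, a second application of the contraction principle, and the bounded differences inequality give
\[
\sup_{\nu(\Sp)\le B}\Big(\Err(\nu)-\frac1N\sum_j(f_\nu-f_*)^2(\theta_j)\Big)\le C\sqrt{\frac dN}
\]
with probability at least $1-e^{-d}$. For an interpolant, the empirical term is $|y-y^*|^2/N\le1/N$. This proves (i).

(ii) Let $\psi_{\theta,j}=\nabla\Phi(\cdot,\theta)\cdot\nabla\Phi_j$. Let $V\subset L_2$ be the span of the $N$ functions $\theta\mapsto\langle\psi_{\theta,j},\varrho\rangle$. It does not depend on $\omega_*$ or $y$. For large $m$, Proposition~\ref{prop:bounded}(ii) applies, and the gradient flow converges by Lemma~\ref{lem:transport}. Equation \eqref{eq:transport} gives
\[
f_{\hat\nu_\infty}(\theta)=\sum_j\int_0^\infty r_j(\hat\nu_t)\,\langle\psi_{\theta,j},\hat\nu_t\rangle\,dt .
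\]
Replacing $\hat\nu_t$ by $m\varrho$ in the pairing produces an element of $V$. We have $\|\psi_{\theta,j}\|_{C^1(\Sp)}\le C'(1+|\theta|^2)$, where $C'$ denotes constants depending only on the inputs. So \eqref{eq:lazy} yields
\begin{equation}\label{eq:kernel}
\dist(f_{\hat\nu_\infty},V)\le C'/m .
\end{equation}

Let $P$ be the projection in $L_2$ onto the orthogonal complement of the linear functions, and let $g_\omega=P\phi(\omega\cdot\,)$. If $\hat\phi_k$ are the normalized Hermite coefficients of the odd function $\phi$, then
\[
\langle g_\omega,g_{\omega'}\rangle_{L_2}=\sum_{k\ge3}\hat\phi_k^2\,(\omega\cdot\omega')^k,\qquad
c_0:=\|g_\omega\|_{L_2}^2=\sum_{k\ge3}\hat\phi_k^2>0 .
\]
Let $\omega'$ be an independent copy of $\omega_*$. The operator $S=\e\,g_{\omega_*}\otimes g_{\omega_*}$ satisfies
\[
\|S\|_{\mathrm{HS}}^2=\e\langle g_{\omega_*},g_{\omega'}\rangle_{L_2}^2\le c_0^2\,\e(\omega_*\cdot\omega')^6\le15c_0^2d^{-3}.
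\]
Let $\Pi$ be the projection onto $PV$, which has rank at most $N$. Conditionally on the inputs,
\[
\e\|\Pi g_{\omega_*}\|_{L_2}^2=\tr(\Pi S)\le\sqrt N\,\|S\|_{\mathrm{HS}}\le c_0\sqrt{15N/d^3}.
\]
By Markov's inequality, with probability at least $1-8\sqrt{N/d^3}$,
\[
\dist(f_*,V)^2\ge\dist(g_{\omega_*},PV)^2=c_0-\|\Pi g_{\omega_*}\|_{L_2}^2\ge c_0/2 .
\]
Together with \eqref{eq:kernel}, this gives $\Err(\hat\nu_\infty)\ge c_0/4$ for all large $m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bach17} F.~Bach, \emph{Breaking the curse of dimensionality with convex neural networks}, J. Mach. Learn. Res. 18 (2017).

\bibitem{BGVV20} G.~Blanc, N.~Gupta, G.~Valiant and P.~Valiant, \emph{Implicit regularization for deep neural networks driven by an Ornstein--Uhlenbeck like process}, COLT 2020.

\bibitem{CB18} L.~Chizat and F.~Bach, \emph{On the global convergence of gradient descent for over-parameterized models using optimal transport}, NeurIPS 2018.

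\bibitem{CB20} L.~Chizat and F.~Bach, \emph{Implicit bias of gradient descent for wide two-layer neural networks trained with the logistic loss}, COLT 2020.

\bibitem{COB19} L.~Chizat, E.~Oyallon and F.~Bach, \emph{On lazy training in differentiable programming}, NeurIPS 2019.

\bibitem{DML21} A.~Damian, T.~Ma and J.~D.~Lee, \emph{Label noise SGD provably prefers flat global minimizers}, NeurIPS 2021.

\bibitem{GLRJ24} K.~Gatmiry, Z.~Li, S.~J.~Reddi and S.~Jegelka, \emph{Simplicity bias via global convergence of sharpness minimization}, arXiv:2410.16401.

\bibitem{GGK22} B.~Gess, R.~S.~Gvalani and V.~Konarovskyi, \emph{Conservative SPDEs as fluctuating mean field limits of stochastic gradient descent}, arXiv preprint, July 2022.

\bibitem{HWLM21} J.~Z.~HaoChen, C.~Wei, J.~D.~Lee and T.~Ma, \emph{Shape matters: understanding the implicit bias of the noise covariance}, COLT 2021.

\bibitem{KMS20} P.~Kamath, O.~Montasser and N.~Srebro, \emph{Approximate is good enough: probabilistic variants of dimensional and margin complexity}, COLT 2020.

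\bibitem{Kat91} G.~S.~Katzenberger, \emph{Solutions of a stochastic differential equation forced onto a manifold by a large drift}, Ann. Probab. 19 (1991).

\bibitem{Kus84} H.~J.~Kushner, \emph{Approximation and weak convergence methods for random processes}, MIT Press, 1984.

\bibitem{MS26} \emph{Label noise improves implicit regularization in linear networks for matrix sensing}, arXiv:2612.13581.

\bibitem{LT91} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach spaces}, Springer, 1991.

\bibitem{LWA22} Z.~Li, T.~Wang and S.~Arora, \emph{What happens after SGD reaches zero loss? A mathematical framework}, ICLR 2022.

\bibitem{Loj63} S.~\L ojasiewicz, \emph{Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels}, in: Les \'equations aux d\'eriv\'ees partielles, CNRS, 1963.

\bibitem{MMN18} S.~Mei, A.~Montanari and P.-M.~Nguyen, \emph{A mean field view of the landscape of two-layer neural networks}, Proc. Natl. Acad. Sci. USA 115 (2018).

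\bibitem{PPP26} R.~Petit, C.~Poon and G.~Peyr\'e, \emph{On the global convergence of gradient flow for wide shallow models beyond homogeneous nonlinearities}, arXiv:2605.10775.

\bibitem{PRF22} L.~Pillaud-Vivien, J.~Reygner and N.~Flammarion, \emph{Label noise (stochastic) gradient descent implicitly solves the Lasso for quadratic parametrisation}, COLT 2022.

\bibitem{RVE22} G.~Rotskoff and E.~Vanden-Eijnden, \emph{Trainability and accuracy of artificial neural networks: an interacting particle system approach}, Comm. Pure Appl. Math. 75 (2022).

\bibitem{SSP24} A.~Shalova, A.~Schlichting and M.~Peletier, \emph{Singular-limit analysis of gradient descent with noise injection}, arXiv:2404.12293.

\bibitem{SS20} J.~Sirignano and K.~Spiliopoulos, \emph{Mean field analysis of neural networks: a law of large numbers}, SIAM J. Appl. Math. 80 (2020).

\bibitem{SR79} J.~E.~Spingarn and R.~T.~Rockafellar, \emph{The generic nature of optimality conditions in nonlinear programming}, Math. Oper. Res. 4 (1979).

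\bibitem{VTM26} H.~Vardhan, H.~Taheri and A.~Mazumdar, \emph{Flatness and generalization: learning multi-index models with homogeneous neural networks}, arXiv:2606.04429.

\bibitem{WLM23} K.~Wen, Z.~Li and T.~Ma, \emph{Sharpness minimization algorithms do not only minimize sharpness to achieve better generalization}, NeurIPS 2023.

\bibitem{Woj20} S.~Wojtowytsch, \emph{On the convergence of gradient descent training for two-layer ReLU-networks in the mean field regime}, arXiv:2005.13530.

\bibitem{XBCZ26} Y.~Xu, P.~Beneventano, I.~Chuang and L.~Ziyin, \emph{Does SGD seek flatness or sharpness? An exactly solvable model}, arXiv:2602.05065.

\bibitem{ZZW26} T.~Zhang, Z.~Zhou, M.~Wang, A.~Han, W.~Huang, T.~Suzuki and J.~Yan, \emph{On the learning dynamics of two-layer linear networks with label noise SGD}, arXiv:2603.10397.

\end{thebibliography}

\end{document}
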